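\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[in]{fullpage}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\ov}{\overline}
\newcommand{\bal}{\mathrm{bal}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\diag}{diag}
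\DeclareMathOperator{\len}{length}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{Q}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\begin{document}

\title{Coarse base change for modular curves in characteristics $2$ and $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all $N$ for which the formation of the coarse modular curve $X(N)$, $X_1(N)$, $X_1^\bal(N)$, or $X_0(N)$ over $\bZ$ commutes with arbitrary base change. For $X(N)$ it always does. For $X_0(20)$ and $X_0(63)$ it fails at a single point, of characteristic $2$ and $3$ respectively, which answers a question of \v{C}esnavi\v{c}ius. For an arbitrary level $H \subset \GL_2(\Zh)$, we give a necessary and sufficient group-theoretic condition for failure away from the supersingular points; this settles the remaining entries of a table of Katz and Mazur. For their levels $\Gamma_0(p^n; a, b)$, with any auxiliary level prime to $p$, we decide the question at every point.
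\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[The base change problem]
Let $H \subset \GL_2(\Zh)$ be an open subgroup and let $\pi\colon \sX_H \to X_H$ be the coarse moduli space morphism of the level $H$ modular stack over $\bZ$. Functions on $X_H$ are invariants of automorphism groups of elliptic curves, and modulo $2$ or $3$ an invariant need not lift to an invariant. One says that \emph{coarse base change holds} for $\sX_H$ if $\pi$ remains a coarse moduli space morphism after base change to any scheme.

The problem is local. We say that coarse base change \emph{holds at} $x \in \sX_H(\ov{\bF}_p)$ if $\pi_{\bF_p}$ is a coarse moduli space morphism over a neighborhood of $\pi(x)$. It holds for $\sX_H$ if and only if it holds at every $x$, and only $p = 2, 3$ matter (Lemma~\ref{obs}). Our aim is to find the points at which it fails.
\end{pp}

\begin{pp}[Earlier work]
By results of Deligne--Rapoport and Katz--Mazur, coarse base change holds in characteristics prime to the level (see \cite[\S1.2]{Ces17}), and also in characteristic $p$ if the level at $p$ is $\Gamma_0(p)$ \cite[VI.6.10]{DR73}. Away from $j = 0, 1728, \infty$, the table \cite[8.5.4]{KM85} confirms it for many of the standard levels.

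The first counterexamples are due to \v{C}esnavi\v{c}ius. His criterion \cite[Thm.~2.1]{Ces17} gives failure when the automorphism $-1$ is absent in characteristic $0$ but present along a component of the $\bF_2$-fiber, and he applied it to $\Gamma_1(4) \cap \Gamma_0(4n)$ and $\Gamma_1^\bal(4)$. The entries of the table for $\Gamma_1(2^n)$ with $n \ge 3$ and for $\Gamma_0(2^n; a, 0)$ with $a \ge 3$ were left open. He asked \cite[Question~1.4]{Ces17} whether failure can be confined to finitely many closed points, and whether it can occur in characteristic $3$.
\end{pp}

Both questions have positive answers. For the classical modular curves we obtain complete lists.

\begin{thm} \label{classical}
Let $N \ge 1$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item Coarse base change holds for $\sX(N)$.
\item It fails for $\sX_1(N)$ if and only if $N = 2^n$ with $n \ge 2$.
\item It fails for $\sX_1^\bal(N)$ if and only if $N = 4$, or $N = 2^n$ with $n \ge 5$ odd, or $N = 3^n$ with $n \ge 3$ odd.
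\item It fails for $\sX_0(N)$ if and only if $N = p^n N'$ with $n \ge 2$, $N' > 1$, and either
\begin{itemize}
\item $p = 2$ and every prime factor of $N'$ is $1 \bmod 4$, or
\item $p = 3$ and every prime factor of $N'$ is $1 \bmod 3$.
\end{itemize}
If $N'$ has $r$ distinct prime factors, then it fails at exactly $2^{r-1}$ geometric points, all supersingular of characteristic $p$.
\end{enumerate}
\end{thm}

Theorem~\ref{intermediate} gives the corresponding list for all levels between $\Gamma_1(N)$ and $\Gamma_0(N)$. These lists come from two pointwise results. The first turns the criterion of \cite{Ces17} into a classification valid for every $H$. We regard $\GL_2(\bZ_p)$ as a direct factor of $\GL_2(\Zh)$.

\begin{thm} \label{ordinary}
For an open subgroup $H \subset \GL_2(\Zh)$, the following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Coarse base change fails at some point of $\sX_H$ that is not supersingular.
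\item It fails at every point of some irreducible component of $(\sX_H)_{\bF_2}$.
\item $-1 \notin H$, and $-u \in H$ for some $u \in \GL_2(\bZ_2)$ with $\det(u - 1) = 0$.
\end{enumerate}
\end{thm}

For the second result, set
\[
G_x := \Aut(x)/(H \cap \{\pm 1\}).
\]
Call a supersingular point $x$ \emph{maximal} if $\Aut(x)$ is the whole automorphism group of the underlying elliptic curve. Say that $H$ \emph{has no elliptic points} if no characteristic $0$ point of $\sX_H$ has an automorphism other than $\pm 1$.

\begin{thm} \label{ss}
Let $x$ be a supersingular point of $\sX_H$ of characteristic $p \in \{2, 3\}$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $H$ contains a Sylow pro-$p$ subgroup of $\GL_2(\bZ_p)$, then coarse base change holds at $x$.
\item If $H$ has no elliptic points and $x$ is not maximal, then it holds at $x$ if and only if $p \nmid \#G_x$.
\item Let $H = \Gamma_0(p^n; a, b) \cap H'$ with $n \ge a \ge b \ge 0$ and $H'$ of level prime to $p$. If $x$ is maximal, then coarse base change fails at $x$ in exactly the following cases:
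\begin{enumerate}[label={\upshape(\roman*)}]
\item $p = 2$, and either $a \ge 2 > b$ or $n = a = b = 2$;
\item $p = 2$, $b \ge 2$, and $n - a + b \in \{5, 7, 9, \dots\}$;
\item $p = 3$, $b \ge 1$, and $n - a + b \in \{3, 5, 7, \dots\}$.
\end{enumerate}
\end{enumerate}
\end{thm}

Passing to the dual isogeny exchanges $a$ and $b$. The group $\Gamma_0(p^2)$ has no elliptic points, because $X^2 + 1$ and $X^2 + X + 1$ have no roots modulo $4$ or $9$. Thus Theorems~\ref{ordinary} and \ref{ss} decide coarse base change at every point for every level $\Gamma_0(p^n; a, b) \cap H'$.

\begin{pp}[The method]
The obstruction at $x$ is $H^1(G_x, R_x)$, where $R_x$ is the complete local ring of the stack. In \S\ref{criterion} we show with Herbrand quotients that it is nonzero whenever $G_x$ has a suitable quotient of order $p$. This gives Theorems~\ref{ordinary} and \ref{ss}(b). At a maximal point $G_x$ has no quotient of order $p$, and the obstruction has to be computed. We do this in \S\S\ref{local}--\ref{maximal} by means of two Igusa curves that cross transversally at $x$. The parity conditions in Theorem~\ref{ss}(c) come from the degree of the normal bundle of one of these curves modulo $\#G_x$.
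\end{pp}

We do not obtain a classification at the supersingular points for every $H$. The following case remains open in general.

\begin{Q}
For arbitrary $H$, is there a group-theoretic criterion for coarse base change at a supersingular point that is maximal or is the specialization of an elliptic point?
\end{Q}

\begin{pp}[Notation and conventions]
As in \cite{Ces17}, $\sX_H$ is defined by normalization \cite[IV.3.3]{DR73}, so it is finite and representable over $\sX(1)$. Its elliptic curve locus $\sY_H$ has the modular descriptions of \cite{KM85}; see \cite[6.3]{Ces17b}. For subgroups $\Delta_1, \Delta_2 \subset (\bZ/N\bZ)^\times$, let $\Gamma_0(N; \Delta_1, \Delta_2)$ consist of the matrices that modulo $N$ are upper triangular with diagonal in $\Delta_1 \times \Delta_2$. In particular, $\Gamma_1^\bal(N) = \Gamma_0(N; \{1\}, \{1\})$. With $U_a \subset (\bZ/p^n\bZ)^\times$ the kernel of reduction modulo $p^a$, we set $\Gamma_0(p^n; a, b) := \Gamma_0(p^n; U_a, U_b)$.

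Given $p$, put $k := \ov{\bF}_p$ and $W := W(k)$. For $x \in \sX_H(k)$, the completed strict local ring $R_x$ is a normal, $W$-flat domain of dimension $2$, on which $G_x$ acts faithfully and $W$-linearly. We write $\hH^*$ for Tate cohomology, $\Tr_G$ for $\sum_{g \in G} g$, and $\phi$ for Euler's function. We often use that the Tate cohomology of a $W[G]$-module injects into that of a Sylow $p$-subgroup.
\end{pp}

\section{The effect on coarse base change of a quotient of order $p$} \label{criterion}

We first recall the standard cohomological form of the problem.

\begin{lemma} \label{obs}
The coherent sheaf $\sH := R^1\pi_*\cO_{\sX_H}$ has completed stalk $H^1(G_x, R_x)$ at $x$, and there is an exact sequence
\begin{equation} \label{obs-seq}
0 \to \cO_{(X_H)_{\bF_p}} \to \pi_*\cO_{(\sX_H)_{\bF_p}} \to \sH[p] \to 0.
\end{equation}
Coarse base change holds at $x$ if and only if $H^1(G_x, R_x) = 0$, and it holds for $\sX_H$ if and only if $\sH = 0$. In particular, the locus of failure is closed and contains no $x$ with $p \nmid \#G_x$.
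\end{lemma}

\begin{proof}
\'Etale locally around $\pi(x)$, the stack is $[\operatorname{Spec} A/G]$ with $G = \Aut(x)$ and $A$ flat over $\bZ$. For any ring $\Lambda$, the universal coefficient theorem for the cochain complex of $A$ gives
\[
0 \to A^G \otimes \Lambda \to (A \otimes \Lambda)^G \to \Tor_1^\bZ(H^1(G, A), \Lambda) \to 0.
\]
Cohomology commutes with flat base change over $A^G$. Moreover, $H^1(G, R_x) = H^1(G_x, R_x)$ because $R_x$ is torsion free, and this $W$-module is killed by $\#G_x$. All the claims follow.
\end{proof}

Case (i) of the next theorem is a local form of \cite[Thm.~2.1]{Ces17}. Case (ii) is what produces failure at isolated points.

\begin{thm} \label{crit}
Let $x \in \sX_H(k)$ and let $G' \subset G_x$ be a normal subgroup of index $p$. Suppose that either
\begin{enumerate}[label={\upshape(\roman*)}]
\item the inertia group of some height one prime $\fq \ni p$ of $R_x$ is not contained in $G'$, or
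\item the inertia group of every height one prime $\fq \not\ni p$ of $R_x$ is contained in $G'$.
\end{enumerate}
Then coarse base change fails at $x$. In case {\upshape(i)}, it fails along an irreducible component of $(\sX_H)_{\bF_p}$ through $x$.
\end{thm}

\begin{proof}
Set $G := G_x/G'$, $R := R_x^{G'}$, and $A := R^G$. Inflation embeds $H^1(G, R)$ in $H^1(G_x, R_x)$, and the inertia groups for $R$ are the images of those for $R_x$. When both lengths are finite, put
\[
h(M) := \len \hH^0(G, M) - \len H^1(G, M).
\]
This is additive in short exact sequences, and it vanishes on induced modules and on modules of finite length \cite[VIII, \S4]{Ser79}.

In case (i), $G$ acts trivially on $R/\fq$ for a height one prime $\fq \ni p$ of $R$. Let $\fp := \fq \cap A$ and take lengths over $A_\fp$. By the normal basis theorem, $R_\fp$ contains $A_\fp[G]$ with finite colength, so $h(R_\fp) = 0$. Since $\Tr_G(r) \equiv pr \equiv 0 \bmod \fq$, the group $\hH^0(G, R_\fp)$ is nonzero. Hence $H^1(G, R)_\fp \neq 0$, as required.

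Now suppose that (ii) holds and (i) does not. Then $\operatorname{Spec} R \to \operatorname{Spec} A$ is a $G$-torsor away from the closed point, so $A/\Tr_G(R)$ has finite length. The ideal $\Tr_G(R)$ kills the Tate cohomology of any finitely generated $G$-equivariant $R$-module $M$, so $h(M)$ is defined for all such $M$.

If a height one prime $\fp \subset A$ kills $M$, then $M_\fp$ is an equivariant module over the Galois algebra $R \otimes_A \kappa(\fp)$. By descent and the normal basis theorem, it is free over $\kappa(\fp)[G]$. Thus $M$ contains a free $(A/\fp)[G]$-module with finite colength, and $h(M) = 0$. Any torsion $M$ is killed by a product of height one primes of $A$, so additivity gives $h(M) = 0$ for it too.

By Galois descent over $\Frac A$, the induced module $R \otimes_\bZ \bZ[G]$ contains $R^{\oplus p}$ as an equivariant $R$-submodule with torsion quotient. Therefore $p \cdot h(R) = 0$. Finally, $G$ acts trivially on the residue field, so $1 \notin \Tr_G(R)$. Hence $\hH^0(G, R) \neq 0$, and so $H^1(G, R) \neq 0$.
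\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}{\upshape(b)}]
The supersingular elliptic curve has automorphism group $\SL_2(\bF_3)$ if $p = 2$ and $\bZ/3\bZ \rtimes \bZ/4\bZ$ if $p = 3$. Every proper subgroup of these groups is cyclic or is the quaternion group $Q_8$. So if $p \mid \#G_x$, then $G_x$ has a quotient of order $p$. Since there are no elliptic points, the inertia groups in Theorem~\ref{crit}(ii) are trivial, and coarse base change fails. The converse is part of Lemma~\ref{obs}.
\end{proof}

\begin{lemma} \label{descent}
Let $H_1 \subset H$ be an open subgroup of index prime to $p$. If coarse base change holds at all points of $\sX_{H_1}$ above $x \in \sX_H(k)$, then it holds at $x$.
\end{lemma}

\begin{proof}
Let $f \colon \sX_{H_1} \to \sX_H$ be the natural finite map. By normality, the trace divided by $[H : H_1]$ splits $\cO \to f_*\cO$ over $\bZ_{(p)}$. Apply $R^1\pi_*$.
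\end{proof}

\section{Coarse base change away from the supersingular points}

\begin{proof}[Proof of Theorem \ref{ordinary}]
In characteristics $2$ and $3$, ordinary elliptic curves and the cusp of $\sX(1)$ have automorphism group $\{\pm 1\}$. By Lemma~\ref{obs}, we may therefore assume that $-1 \notin H$ and consider only $p = 2$.

Fix a point $x_0 \in \sX(1)(k)$ that is not supersingular. Its complete local ring $R_0$ is $W[[q - 1]]$, with $q$ the Serre--Tate parameter \cite{Kat81}, or $W[[q]]$, with $q$ the Tate parameter. Set
\[
J := \begin{pmatrix} \bZ_2^\times & \bZ_2 \\ 0 & 1 \end{pmatrix} \subset \GL_2(\bZ_2), \qquad J' := \begin{pmatrix} 1 & \prod_{\ell \neq 2} \bZ_\ell \\ 0 & 1 \end{pmatrix}.
\]
In a suitable basis of the adelic Tate module, the Galois group of $\Frac R_0$ has image $I = J$ in the ordinary case and $I = J \times J'$ at the cusp. The normalization of $R_0$ in the corresponding extension is the union over $m$ of the rings
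\[
W[\zeta_{2^m}][[q^{1/2^m} - 1]], \qquad \text{respectively} \qquad W[\zeta_m][[q^{1/m}]].
\]
Each of these has a unique height one prime above $2$, and $J$ acts trivially modulo that prime.

The points $x$ above $x_0$ correspond to the $I$-orbits in $\GL_2(\Zh)/H$. For the orbit of $gH$, the ring $R_x$ consists of the invariants of $I \cap gHg^{-1}$ in the union above. We have $G_x \neq 1$ if and only if $-1$ preserves the orbit, that is, if and only if $-\sigma \in gHg^{-1}$ for some $\sigma \in I$.

In this case, replacing $-\sigma$ by its pro-$2$ part, we may take $\sigma \in J$. Then $-1$ acts on $R_x$ as an element of $J$ does, so it lies in the inertia group of a height one prime above $2$. By Theorem~\ref{crit}(i), coarse base change fails along a component through $x$. If instead $G_x = 1$, then it holds at $x$.

Thus (i) and (ii) both say that $H$ meets a conjugate of $-J$. This is (iii), because $u \in \GL_2(\bZ_2)$ is conjugate into $J$ if and only if it has the eigenvalue $1$.
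\end{proof}

\begin{cor} \label{table}
For $H = \Gamma_0(2^n; a, b)$ with $n \ge a \ge b \ge 0$, coarse base change fails along a component of the $\bF_2$-fiber if and only if $a \ge 2 > b$ or $n = a = b = 2$. In particular, all the entries of \cite[8.5.4]{KM85} left open in \cite{Ces17} are negative.
\end{cor}

\begin{proof}
If $a \le 1$, then $-1 \in H$. If $a \ge 2 > b$, take $u = \diag(-1, 1)$. If $b \ge 2$, then the $2$-adic component $(h_{ij})$ of an $h \in H$ satisfies
\[
\det((h_{ij}) + 1) = (h_{11} + 1)(h_{22} + 1) - h_{12}h_{21} \in 4\bZ_2^\times + 2^n\bZ_2.
\]
This is nonzero if $n \ge 3$. If $n = 2$, it vanishes for $\left(\begin{smallmatrix} 1 & 1 \\ 4 & 1 \end{smallmatrix}\right)$.
\end{proof}

\section{Two Igusa curves through a supersingular point} \label{local}

From now on $p \in \{2, 3\}$. Let $E_0$ be the supersingular elliptic curve over $k$, let $\bA := \Aut(E_0)$, and let $E$ be the universal deformation of $E_0$ over $R_0 = W[[t]]$.

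\begin{pp}[The local rings] \label{rings}
The stack $\sX(p^n)$ has only one point above $E_0$, so the Galois group of $\Frac R_0$ acts on the adelic Tate module through the full factor $\GL_2(\bZ_p)$. Consequently, the supersingular points of $\sX_H$, together with their automorphism groups, are those of $\sX_{H \cdot \GL_2(\bZ_p)}$.

For $n \ge 1$, let $B$ be the $R_0$-algebra that classifies a cyclic isogeny $\varphi \colon E \to E'$ of degree $p^n$ with Drinfeld generators $P_1$ of $\ker \varphi$ and $P_2$ of $\ker \varphi^t$. We use the following facts from \cite[5.1.1, \S\S5.3--5.4, 7.4.2, \S\S12.2--12.6]{KM85}.
\begin{enumerate}[label=(\arabic*)]
\item The ring $B$ is regular local, and is free over $R_0$ of rank $\phi(p^n)^2(p^n + p^{n-1})$. The group $T := ((\bZ/p^n\bZ)^\times)^2$ acts faithfully by scaling $(P_1, P_2)$, and $B^T$ classifies $\varphi$. Choose coordinates on the formal groups of $E$ and $E'$ over $B^T$. Then the coordinates $z_1, z_2$ of $P_1, P_2$ generate the maximal ideal of $B$.
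\item The locus $z_1 = 0$ is the Igusa curve of level $p^n$. On it $p = 0$ and $\varphi$ is the Frobenius $E \to E^{(p^n)}$. The extension $B/z_1 = k[[z_2]]$ of $k[[t]]$ is generically Galois, with group the second factor of $T$.
\item The Hasse invariant is an $\bA$-invariant section of $\omega_E^{p-1}$ over $k[[t]]$ with a simple zero.
\end{enumerate}
Replacing $\varphi$ by $\varphi^t$ and $E_0$ by $E_0^{(p^n)}$ exchanges the indices $1$ and $2$.

The action of $\bA$ on $B$ commutes with $T$, and $-1 \in \bA$ acts as $(-1, -1)$. Both groups preserve the ideals $z_iB$. The module $z_1B/z_1^2B$ is the pullback of $\omega_E$, compatibly with $\bA$ and the second factor of $T$, and $(d, 1)$ acts on it as multiplication by $d$.

For $H = \Gamma_0(p^n; \Delta_1, \Delta_2) \cap H'$ with $H'$ of level prime to $p$, every supersingular $x$ has
\[
R_x = R := B^{\Delta_1 \times \Delta_2},
\]
with $\Aut(x) \subset \bA$ acting in the natural way.
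\end{pp}

For $n = 1$ the special fiber is nodal, and the known result for $\Gamma_0(p)$ \cite[VI.6.10]{DR73} extends easily.

\begin{proof}[Proof of Theorem \ref{ss}{\upshape(a)}]
The product of the given Sylow subgroup with $H \cap \prod_{\ell \neq p} \GL_2(\bZ_\ell)$ has index prime to $p$ in $H$. By Lemma~\ref{descent} and conjugation, we may assume that $H = \Gamma_1^\bal(p) \cap H'$ with $H'$ of level prime to $p$. Then $R_x = B$ with $n = 1$.

The Weil pairing of $P_1$ and $P_2$ is an $\bA$-invariant primitive $p$-th root of unity $\zeta \in B$. Put $\varpi := 1 - \zeta$. The ring $B/\varpi$ is free of rank $p^2 - 1$ over $k[[t]]$, and its quotients $B/z_1$ and $B/z_2$ have ranks $p - 1$ and $p(p-1)$. Hence
\[
B/\varpi = B/z_1z_2 = k[[z_1]] \times_k k[[z_2]].
\]
A Sylow $p$-subgroup $S \subset G_x$ embeds in $\bA/\{\pm 1\}$, so it acts faithfully on $k[[t]]$, and hence on both branches. Therefore $(B/\varpi)^S$ is topologically generated over $k$ by the $S$-norms of $z_1$ and $z_2$. These lift to $B^S$, so $H^1(S, B)[\varpi] = 0$. Thus $H^1(S, B) = 0$, and so $H^1(G_x, B) = 0$.
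\end{proof}

For the rest of this section and the next, $n \ge 2$. Let $s_i \in R$ be the norm of $z_i$ under $\Delta_i$. The following lemma is a variant of the regularity results of \cite[\S\S7.5, 7.9]{KM85}.

\begin{lemma} \label{regular}
The ring $R$ is regular, with maximal ideal $\fm = (s_1, s_2)$. The curves $C_i := \operatorname{Spec} R/s_i$ are stable under $\bA$ and $T$, and
\[
\cO_{C_1} = k[[s_2]] = (B/z_1)^{\Delta_2}, \qquad \cO_{C_2} = k[[s_1]] = (B/z_2)^{\Delta_1}.
\]
\end{lemma}

\begin{proof}
We have $s_iB = z_i^{\#\Delta_i}B$, so $B/(s_1, s_2)$ has length $\#\Delta_1 \#\Delta_2$, which is the rank of $B$ over $R$. Both rings are normal of dimension $2$, hence Cohen--Macaulay. Comparing the multiplicities of $(s_1, s_2)$ therefore gives $\len R/(s_1, s_2) = 1$. It follows that $s_1R = z_1B \cap R$. The image of $s_2$ in $B/z_1$ is a uniformizer of $(B/z_1)^{\Delta_2}$, which gives the description of $C_1$. That of $C_2$ is symmetric.
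\end{proof}

\begin{pp}[Two types of levels]
We consider the following cases.
\begin{itemize}
\item \emph{Type I}: $-1 \in \Delta_1 \cap \Delta_2$. We set $G := \bA/\{\pm 1\}$.
\item \emph{Type II}: $\Delta_1 = U_a$ and $\Delta_2 = U_b$ with $a \ge b$ and $p^b > 2$. We set $G := \bA$.
\end{itemize}
In both cases $\Hom(G, k) = 0$. Define powers of $p$ by
\[
\nu_1 := p^{n-1}\,\#\Delta_1/\#\Delta_2, \qquad \nu_2 := p^{n-1}\,\#\Delta_2/\#\Delta_1,
\]
and let $\cN_i := s_i^{-1}R/R$ be the normal bundle of $C_i$. For an automorphism $\gamma$ of $k[[s]]$, write $i(\gamma)$ for the order of $\gamma(s) - s$.
\end{pp}

\begin{lemma} \label{ram}
The group $G$ acts faithfully on each $C_i$. For $\gamma \in G \setminus \{1\}$ we have $i(\gamma) = 1$, with the following exceptions.
\begin{enumerate}[label={\upshape(\alph*)}]
\item In type I, elements of order $p$ have $i(\gamma) = 2$.
\item In type II with $p = 3$, elements of order $3$ have $i(\gamma) = 3$.
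\item In type II with $p = 2$, elements of order $4$ have $i(\gamma) = 2$, and $i(-1) = 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $C_1$; the argument for $C_2$ is the same. Let $\gamma \in \bA$ have nontrivial image in $G$, and represent $d \in \Delta_2$ by an integer. Over $B/z_1$ we have $E' = E^{(p^n)}$. So $(d, \gamma)$ acts on $z_2$ through a power series without constant term that is congruent modulo $t^{p^n}$ to the series of $d\gamma$ on the formal group of $E_0^{(p^n)}$. The resulting error has order at least $5$ in $z_2$. Hence $i(d, \gamma)$ on $k[[z_2]]$ equals the $p$-part of
\[
\deg(d\gamma - 1) = d^2 - d\operatorname{tr}(\gamma) + 1,
\]
provided that this $p$-part is at most $4$.

For $p = 2$, the $p$-part is $1$ if $\operatorname{tr}\gamma = \pm 1$, is $2$ if $\operatorname{tr}\gamma = 0$, and is $4$ if $\gamma = -1$ and $d \equiv 1 \bmod 4$. For $p = 3$, it is $3$ if $\operatorname{tr}\gamma = \pm 1$ and $d \equiv -\operatorname{tr}\gamma \bmod 3$, and is $1$ in the other cases that occur. By \cite[IV, Prop.~3]{Ser79}, the value of $i(\gamma)$ on $C_1$ is the average of the $i(d, \gamma)$ over $d \in \Delta_2$. This gives the stated values.
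\end{proof}

\begin{pp}[Equivariant line bundles on the curves] \label{degrees}
Let $O = k[[s]]$ be one of the $\cO_{C_i}$, let $e := \#G$, and let $L$ be a $G$-equivariant invertible $O$-module. By Hilbert's Theorem 90, $L$ has a nonzero invariant rational section. Its order of vanishing is well defined modulo $e$, and we call it $\deg L$. Thus $\deg$ is additive, and $L \simeq s^{-\deg L}O$.

Let $\mathfrak{n} \subset O^G$ be the maximal ideal and let $\delta := \sum_{\gamma \neq 1} i(\gamma)$ be the exponent of the different. By \cite[III, Prop.~7 and IV, Prop.~4]{Ser79},
\begin{equation} \label{H0}
\hH^0(G, s^mO) = \mathfrak{n}^{\lceil m/e \rceil}/\mathfrak{n}^{\lfloor (m + \delta)/e \rfloor}.
\end{equation}
The same applies to subgroups of $G$.
\end{pp}

Part (a) below is a known property of weakly ramified extensions \cite{Ull70, Koc04}.

\begin{lemma} \label{curve}
Let $L$ be as in \S\ref{degrees}.
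\begin{enumerate}[label={\upshape(\alph*)}]
\item In type I, if $S \subset G$ is a $p$-subgroup and $\deg L \equiv -1 \bmod \#S$, then $\hH^*(S, L) = 0$. Here $L$ need only be $S$-equivariant.
\item In type II, $\hH^0(G, L) \simeq k$ if
\[
p = 2 \text{ and } \deg L \in \{0, \dots, 8\} \bmod 24, \quad \text{or} \quad p = 3 \text{ and } \deg L \in \{0, \dots, 3\} \bmod 12.
\]
Otherwise $\hH^0(G, L) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the different for $S$ has exponent $2(\#S - 1)$, so \eqref{H0} gives $\hH^0(S, sO) = 0$. For a $p$-group acting on a module killed by $p$, the vanishing of one Tate cohomology group implies that of all \cite[IX, Thm.~5]{Ser79}. In (b), Lemma~\ref{ram} gives $(e, \delta) = (24, 32)$ or $(12, 15)$, and we apply \eqref{H0}.
\end{proof}

\begin{lemma} \label{normal}
We have $\deg \cN_i \equiv -\nu_i$ modulo the $p$-part of $e$. In type II, this congruence holds modulo $e$.
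\end{lemma}

\begin{proof}
Again we treat $i = 1$. The pullback of $\cN_1^{-1} = s_1R/s_1^2R$ to $k[[z_2]]$ is $\omega_E^{\#\Delta_1}$, equivariantly for $\bA \times \Delta_2$. The $\#\Delta_1$-th power of the Hasse invariant has order $\phi(p^n)\#\Delta_1$ in $z_2$. It therefore descends to an invariant section of $\cN_1^{-(p-1)}$ of order $\phi(p^n)\#\Delta_1/\#\Delta_2 = (p-1)\nu_1$. This proves the first claim, and also the second if $p = 2$.

For $p = 3$ in type II, it remains to work modulo $4$. An element of $\bA$ of order $4$ scales $z_1$, to first order, by a primitive fourth root of unity $\chi$, and scales $z_2$ by $\chi^{3^n}$. So it scales $s_1$ by $\chi^{3^{n-a}}$ and $s_2$ by $\chi^{3^{2n-b}}$. An invariant section of $\cN_1^{-1}$ of order $m$ thus satisfies $3^{n-a} + 3^{2n-b}m \equiv 0 \bmod 4$. Hence $m \equiv 3^{n-1-a+b} = \nu_1 \bmod 4$.
\end{proof}

\section{Coarse base change at the maximal supersingular points} \label{maximal}

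We begin with type I, where the cohomology of $R$ usually reduces to that of its residue field.

\begin{prop} \label{typeI}
In type I, let $G' \subset G$ be a subgroup such that the $p$-part of $\#G'$ divides $p^{n-1}$. Then
\[
\hH^*(G', \fm) = 0, \qquad \text{and so} \qquad H^1(G', R) \cong \Hom(G', k).
\]
Moreover, $H^1(G, R) = 0$ for every $n \ge 2$.
\end{prop}

\begin{proof}
By symmetry, we may assume that $p^{n-1} \mid \nu_2$. Let $S \subset G'$ be a Sylow $p$-subgroup, and consider the filtration
\[
\fm \supset s_1R \supset s_1s_2R \supset s_1s_2^2R \supset \cdots.
\]
Its first quotient is a line bundle of degree $-1$ on $C_1$. By Lemma~\ref{normal}, the others are line bundles on $C_2$ of degrees $-1 + j\nu_2 \equiv -1 \bmod \#S$. All of them have vanishing $\hH^*(S, -)$ by Lemma~\ref{curve}(a). Since the filtration is separated and complete, successive approximation of cocycles gives $\hH^*(S, \fm) = 0$.

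This proves the first claim. It also proves the last one unless $p = n = 2$. In that case $R$ is the local ring of $\sX_0(4)$ at its unique supersingular point, and we argue globally. The stack $\sX_0(4)_k$ is reduced and connected \cite[13.4.7]{KM85}, so its coarse space $X'$ has $\chi(\cO_{X'}) \le 1$. On the other hand, $X_0(4)$ is flat with generic fiber of genus $0$, so $\chi(\cO_{X_0(4)_k}) = 1$. By Theorem~\ref{ordinary}, the sheaf $\sH[2]$ has finite support. Taking Euler characteristics in \eqref{obs-seq} shows that it vanishes.
\end{proof}

\begin{pp}[The setup in type II]
Let $R$ be of type II, and let $\iota_1 := (-1, 1)$ and $\iota_2 := (1, -1)$ in $T$. The element $-1 \in G$ acts on $R$ as $\iota := \iota_1\iota_2$. The involution $\iota_i$ fixes the other parameter $s_{3-i}$, acts trivially on $C_i$, and acts on $\cN_i$ as $(-1)^{\#\Delta_i}$.

The ring $\ov{R}$ attached to $(\pm\Delta_1, \pm\Delta_2)$ is of type I, and its maximal ideal $\ov{\fm}$ is generated by the $\ov{s}_i := s_i\,\iota_i(s_i)$. Since $\ov{s}_iR = s_i^2R$, the elements $1, s_1, s_2, s_1s_2$ form an $\ov{R}$-basis of $R$. Note that $p^{n-1} \mid \nu_2$ because $a \ge b$.
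\end{pp}

For $p = 3$, we will decompose $R$ into eigenspaces for the $\iota_i$. For $p = 2$, we instead compute the cohomology of the center $Z := \{\pm 1\}$ and use the following special case of Chouinard's theorem \cite{Cho76}.

\begin{lemma} \label{chouinard}
Let $p = 2$ and $G = \SL_2(\bF_3)$. A map of $W[G]$-modules that induces an isomorphism on $\hH^*(Z, -)$ also induces one on $\hH^*(G, -)$.
\end{lemma}

\begin{proof}
After adding a free module to the source, we may assume the map surjective. Its kernel $L$ has $\hH^*(Z, L) = 0$, and we need $\hH^*(Q_8, L) = 0$.

Let $S' \subset S$ be consecutive groups in the chain $Z \subset \bZ/4\bZ \subset Q_8$, and suppose that $\hH^*(S', L) = 0$. Then $H^i(S/S', L^{S'}) \cong H^i(S, L)$ for $i > 0$. So the inflation $\beta \in H^2(S, \bZ)$ of the generator of $H^2(S/S', \bZ)$ acts injectively on $H^{>0}(S, L)$. But $2\beta = 0$ and $H^4(S, \bZ)$ is cyclic of order $\#S \ge 4$, so $\beta^2$ is divisible by $2$ and $\beta^3 = 0$. Hence $H^{>0}(S, L) = 0$, and $\hH^*(S, L) = 0$ by periodicity.
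\end{proof}

\begin{prop} \label{key}
In type II with $p = 2$ and $n \ge 3$, let $M := (s_1s_2)^{-1}R$. Then $H^1(G, M) = 0$, and $\hH^0(G, M)$ is generated over $W$ by the class of $1$.
\end{prop}

\begin{proof}
Set $\xi_i := s_i^{-1}$ and $\alpha_i := \xi_i + \iota_i(\xi_i)$. Then $M$ has the $\ov{R}$-basis $1, \xi_1, \xi_2, \xi_1\xi_2$, and $\iota(\xi_i) = \alpha_i - \xi_i$.

\emph{Step 1: $\alpha_1$ and $\alpha_2$ generate $\ov{\fm}$.} The operator $1 + \iota_i$ kills both $\cN_i$ and $\cO_{C_i}$. So $\alpha_i \in \ov{R}$, and $1 + \iota_i$ induces a $G$-equivariant map
\begin{equation} \label{section}
\cN_i \to \cO_{C_i}, \qquad \xi_i \mapsto \alpha_i.
\end{equation}
This map is $\cO_{C_i}$-linear because $R^{\iota_i}$ surjects onto $\cO_{C_i}$.

On $C_2$, the involution $\iota_1$ acts as $-1 \in G$. By Lemma~\ref{ram}(c), the restriction of $\alpha_1 = (s_1 + \iota_1(s_1))/\ov{s}_1$ to $C_2$ has order $2$. Thus $\alpha_1$ is a unit multiple of $\ov{s}_1$ modulo $\ov{s}_2$. Likewise $\alpha_2$ is a unit multiple of $\ov{s}_2$ modulo $\ov{s}_1$.

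By \eqref{section} and Lemma~\ref{normal}, the restriction of $\alpha_2$ to $C_2$ is zero or has order congruent to $\nu_2$ modulo $24$. This order is positive, and $4 \mid \nu_2$ since $n \ge 3$. Therefore $\alpha_2 \in (\ov{s}_2, \ov{s}_1^{\,2})$. It follows that $\alpha_1, \alpha_2$ span $\ov{\fm}/\ov{\fm}^2$.

\emph{Step 2: the cohomology of $Z$.} For $c = c_0 + c_1\xi_1 + c_2\xi_2 + c_3\xi_1\xi_2$ with $c_j \in \ov{R}$, we have
\begin{align*}
(1 + \iota)c &= 2c_0 + c_1\alpha_1 + c_2\alpha_2 + c_3\theta, \qquad \theta := 2\xi_1\xi_2 - \alpha_2\xi_1 - \alpha_1\xi_2 + \alpha_1\alpha_2,\\
(1 - \iota)c &= -(c_1\alpha_1 + c_2\alpha_2 + c_3\alpha_1\alpha_2) + (2c_1 + c_3\alpha_2)\xi_1 + (2c_2 + c_3\alpha_1)\xi_2.
\end{align*}
So the map $\lambda \colon M \to k$ given by $c \mapsto c_0 \bmod \ov{\fm}$ is $Z$-equivariant. We claim that it is injective on $\hH^0(Z, -)$ and on $\hH^{-1}(Z, -)$.

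If $c$ is invariant, then $c_3\ov{\fm} \subset 2\ov{R}$, and hence $c_3 \in 2\ov{R}$ because $\ov{R}/2$ has positive depth. Thus $M^Z = \ov{R} \oplus \ov{R}\theta$, while $(1 + \iota)M = \ov{\fm} \oplus \ov{R}\theta$. This settles $\hH^0$.

If $(1 + \iota)c = 0$ and $\lambda(c) = 0$, then $c_3 = 0$. By Step 1, we can arrange that $c_0 = 0$ by adding multiples of $(1 - \iota)\xi_i = 2\xi_i - \alpha_i$. Then $c_1\alpha_1 + c_2\alpha_2 = 0$, so $c$ is a multiple of
\[
\alpha_2\xi_1 - \alpha_1\xi_2 = (1 - \iota)(\xi_1\xi_2 - \alpha_1\xi_2).
\]
This settles $\hH^{-1}$.

\emph{Step 3: a $G$-equivariant comparison of $M$ with $k$.} By Proposition~\ref{typeI}, $\hH^0(G/Z, \ov{\fm}) = 0$, so $2 \in \Tr_{G/Z}(\ov{\fm})$. The submodule
\[
V := \ov{R} \oplus \ov{R}\xi_1 \oplus \ov{R}\xi_2 = (s_1^{-1}R)^{\iota_2} + (s_2^{-1}R)^{\iota_1}
\]
is $G$-stable, and $(1 + \iota)V = \ov{\fm}$ by Step 1. So there is a $v \in V$ with $\Tr_G(v) = 2$.

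Let $\Sigma \in W[G]$ be the sum of a set of representatives of $G/Z$. The space $V/\ov{\fm}V$ is a $3$-dimensional representation of $G/Z$, so it has no free summand over the group $Q_8/Z$ of order $4$. The trace of $Q_8/Z$ therefore kills it, and so does $\Sigma$. Hence $\lambda(\Sigma v) = 0$.

Now consider the module and the map
\[
D := (W \oplus W[G])/W \cdot (2, -\Tr_G), \qquad f \colon D \to M, \quad (w, g) \mapsto w + gv.
\]
There is an exact sequence $0 \to W[G] \to D \to k \to 0$, so $D$ and $k$ have the same Tate cohomology for all subgroups of $G$. In particular, $\hH^0(Z, D)$ and $\hH^{-1}(Z, D)$ are $k$-lines, generated by $(1, 0)$ and $(1, -\Sigma)$. The map $\lambda \circ f$ sends both generators to $1$. By Step 2 and periodicity, $f$ induces an isomorphism on $\hH^*(Z, -)$. By Lemma~\ref{chouinard}, it does so on $\hH^*(G, -)$. Thus $H^1(G, M) \cong \Hom(G, k) = 0$, and $\hH^0(G, M)$ is generated by $f(1, 0) = 1$.
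\end{proof}

\begin{thm} \label{typeII}
In type II, with $n \ge 3$ if $p = 2$, the connecting map is an isomorphism
\[
\hH^0(G, \cN_1) \xrightarrow{\ \sim\ } H^1(G, R).
\]
\end{thm}

\begin{proof}
We use the exact sequence
\[
\hH^0(G, s_1^{-1}R) \to \hH^0(G, \cN_1) \to H^1(G, R) \to H^1(G, s_1^{-1}R).
\]
It suffices to show that the last term vanishes and that, whenever $\hH^0(G, \cN_1) \neq 0$, the first term is generated by the class of $1 \in R$.

\emph{The case $p = 3$.} Since $\iota_1$ acts on $\cN_1$ as $-1$, we have $s_1^{-1}R = R^{\iota_1} \oplus L$, where $L$ is the $(-1)$-eigenspace of $\iota_1$. Let $S \subset G$ be the subgroup of order $3$.

Each $s_2^jL/s_2^{j+1}L$ is an $S$-equivariant line bundle on the type I curve $C_2/\iota_1 = \operatorname{Spec} \ov{R}/\ov{s}_2$. Its pullback to $C_2$ is the restriction of $s_1^{-1}s_2^jR$, which has degree $1 + j\nu_2 \equiv 1 \bmod 3$. Pullback doubles degrees, so $s_2^jL/s_2^{j+1}L$ has degree $-1$ modulo $3$. Lemma~\ref{curve}(a) and completeness give $\hH^*(S, L) = 0$, and so $\hH^*(G, L) = 0$.

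The central element $-1 \in G$ acts on $R^{\iota_1}$ as $\iota_2$, so only the summand $\ov{R}$ of $R^{\iota_1}$ has cohomology. With Proposition~\ref{typeI}, we obtain
\[
\hH^*(G, s_1^{-1}R) = \hH^*(G, \ov{R}) \cong \hH^*(G, k),
\]
which gives both claims.

\emph{The case $p = 2$.} Let $M$ be as in Proposition~\ref{key}. The quotient $L := M/s_1^{-1}R$ is a line bundle on $C_2$ of degree $1 - \nu_2$. As $\nu_2$ is a power of $2$ divisible by $4$, this degree is $21$, $17$, or $9$ modulo $24$. Hence $\hH^0(G, L) = 0$ by Lemma~\ref{curve}(b), and $H^1(G, s_1^{-1}R)$ injects into $H^1(G, M) = 0$.

Suppose that $\hH^0(G, \cN_1) \neq 0$. By Lemmas~\ref{curve}(b) and \ref{normal}, $\nu_1 \equiv 16 \bmod 24$. Then also $\nu_2 = 4^{a-b}\nu_1 \equiv 16 \bmod 24$, so $\deg L = 9$. Put $O := \cO_{C_2}$, and choose a uniformizer $y$ of $O^{Q_8}$ on which $G$ acts through a character, necessarily of order $3$. Then $L \simeq y^{-1}s_1^{-1}O$.

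We have $s_1^{-1}O = O^Z \oplus O^Z\xi_1$, and $(1 + \iota)\xi_1 = \alpha_1$ is a uniformizer of $O^Z$. So $\hH^*(Z, s_1^{-1}O/k) = 0$, and Lemma~\ref{chouinard} gives
\[
\hH^{-1}(G, L) \cong \hH^{-1}(G, k \cdot y^{-1}) = 0;
\]
the last group vanishes because $k \cdot y^{-1}$ has no nonzero coinvariants. Therefore $\hH^0(G, s_1^{-1}R)$ injects into $\hH^0(G, M)$, which is generated by $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}{\upshape(c)}]
By part (a), we may assume that $n \ge 2$. The action of $\Aut(x) = \bA$ on $R_x$ does not depend on $H'$, so we may also take $H' = \GL_2(\Zh)$. Then $x$ is the only supersingular point and lies on every component of the $\bF_p$-fiber. In case (i), failure at $x$ thus follows from Corollary~\ref{table}.

If $p^a \le 2$, then $R$ is of type I, and coarse base change holds by Proposition~\ref{typeI}. If $p = 3$ and $a > b = 0$, then $-1 \in \bA$ acts on $R$ as $(-1, 1) \in T$. The ring $R^{\{\pm 1\}}$ is then of type I, so $H^1(\bA, R) = H^1(\bA/\{\pm 1\}, R^{\{\pm 1\}}) = 0$.

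All the remaining cases are covered by Theorem~\ref{typeII}. Here $\deg \cN_1 = -p^m$ with $m := n - a + b - 1$, and $m \ge 1$ if $p = 2$. We have
\[
-2^m \equiv \begin{cases} 22, & m = 1,\\ 20, & m = 2,\\ 16, & m \ge 3 \text{ odd},\\ 8, & m \ge 4 \text{ even} \end{cases} \pmod{24},
\qquad
-3^m \equiv \begin{cases} 11, & m = 0,\\ 9, & m \text{ odd},\\ 3, & m \ge 2 \text{ even} \end{cases} \pmod{12}.
\]
By Lemma~\ref{curve}(b), $H^1(G, R) \simeq k$ in cases (ii) and (iii), and $H^1(G, R) = 0$ otherwise.
\end{proof}

\section{Coarse base change for the classical modular curves}

Write $N = p^nN'$ with $p \nmid N'$. Every component of the $\bF_p$-fiber contains a supersingular point. So by Theorem~\ref{ordinary}, coarse base change fails in characteristic $p$ if and only if it fails at a supersingular point. Let $\Phi := X^2 + 1$ if $p = 2$ and $\Phi := X^2 + X + 1$ if $p = 3$.

\begin{thm} \label{intermediate}
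Let $\Delta \subset (\bZ/N\bZ)^\times$ be a subgroup with image $\Delta' \subset (\bZ/N'\bZ)^\times$, and let $H := \Gamma_0(N; \Delta, (\bZ/N\bZ)^\times)$. Coarse base change fails for $\sX_H$ in characteristic $p$ if and only if $n \ge 2$ and either
\begin{enumerate}[label={\upshape(\roman*)}]
\item $p = 2$, $-1 \notin \Delta$, and $-1 \in \Delta'$, or
\item $N' > 1$ and $\Delta'$ contains a root of $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem~\ref{ss}(a) covers $n \le 1$, so let $n \ge 2$.

Suppose first that $N' = 1$. If $-1 \in \Delta$, then coarse base change holds by Proposition~\ref{typeI}. If $-1 \notin \Delta$ and $p = 3$, then $\Delta = U_a$ for some $a$, and it holds by Theorem~\ref{ss}(c). If $-1 \notin \Delta$ and $p = 2$, then it fails by Theorem~\ref{ordinary} with $u = \diag(-1, 1)$.

Now let $N' > 1$. By \S\ref{rings}, a supersingular point $x$ is given by a $\Delta'$-orbit of points of order $N'$ on $E_0$, and $\Aut(x)$ is the stabilizer of that orbit. In particular, $\Aut(x)$ preserves a line in $E_0[\ell]$ for a prime $\ell \mid N'$. If $\ell$ is odd, then $\bA$ acts faithfully on $E_0[\ell]$, so $\Aut(x)$ has no nonabelian subgroup of order prime to $\ell$. If $\ell = 2$, then $\Aut(x)$ has no element of order $3$. In either case $\Aut(x)$ is neither $\bA$ nor $Q_8$.

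By Theorem~\ref{ss}(b), failure occurs if and only if $p \mid \#G_x$ for some $x$. This happens in two ways. The first is that $p = 2$ and $-1 \in \Aut(x)$ although $-1 \notin H$, which is (i). The second is that $\Aut(x)$ contains a $\gamma$ with $\Phi(\gamma) = 0$. Since $E_0[N']$ is free of rank $1$ over $\bZ[\gamma]/N'$, the eigenvalues of $\gamma$ on points of order $N'$ are exactly the roots of $\Phi$ modulo $N'$. So the second possibility is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
Since $\Phi(1) = p$, part (b) is Theorem~\ref{intermediate} with $\Delta = \{1\}$. The list in (d) is the case $\Delta = (\bZ/N\bZ)^\times$.

To count the points in (d), fix $\gamma \in \bA$ with $\Phi(\gamma) = 0$. It preserves exactly $2^r$ cyclic subgroups of order $N'$. By the preceding proof, each of them has stabilizer $\langle \gamma \rangle$, of order $p$, in $\bA/\{\pm 1\}$. All subgroups of order $p$ of $\bA/\{\pm 1\}$ are conjugate and have normalizer of order $2p$. So there are $2^{r-1}$ points of failure.

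For $\sX(N)$ and $\sX_1^\bal(N)$, the case $n = 0$ is covered by Theorem~\ref{ss}(a). If $N' > 1$, then $\Aut(x)$ fixes a point of order $N'$. An element $\gamma \in \bA$ of order $p$ cannot do so, because $\deg(\gamma - 1)$ is a power of $p$. So coarse base change holds in characteristic $p$. We may thus assume that $N = p^n$, and then (c) is Theorem~\ref{ss}(c) with $a = b = n$.

For (a), let $H := \Gamma_0(p^{2n}; n, n)$. Dividing by the standard cyclic subgroup of order $p^n$ defines a map $\sY_H \to \sY(1)$. It is finite and representable, being a composite of forgetful maps and the Atkin--Lehner involution of $\sY_0(p^n)$. The matrix $\diag(p^n, 1)$ conjugates the $p$-component of $H$ to that of $\Gamma(p^n)$, so this map identifies $\sY_H$ with $\sY(p^n)$ over $\bQ$. By normality, it does so over $\bZ_{(p)}$. The triple $(2n; n, n)$ falls under none of the cases of Theorem~\ref{ss}(c), so coarse base change holds.
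\end{proof}

\begin{rem}
By Proposition~\ref{typeI}, the obstruction has length $1$ at each point in Theorem~\ref{classical}(d). For $N = 20$ this can be seen independently. The stack $\sX_0(20)_{\ov{\bF}_2}$ has three reduced components with rational coarse spaces. They meet at the unique supersingular point in an ordinary planar triple point, and $\#G_x = 2$. On each branch, the invariants vanishing at $x$ do so to order at least $2$, so they lie in the conductor. The coarse space of the fiber therefore consists of three lines glued like the coordinate axes in $3$-space. It has arithmetic genus $0$, whereas $X_0(20)$ has genus $1$.
\end{rem}

\begin{thebibliography}{Ces17b}

\bibitem[\v{C}es17a]{Ces17} K.~\v{C}esnavi\v{c}ius, \emph{Coarse base change fails for some modular curves}, Algebr. Geom. \textbf{4} (2017), 444--451; arXiv:1608.01249.

\bibitem[\v{C}es17b]{Ces17b} K.~\v{C}esnavi\v{c}ius, \emph{A modular description of $\mathscr{X}_0(n)$}, Algebra Number Theory \textbf{11} (2017), 2001--2089.

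\bibitem[Cho76]{Cho76} L.~G.~Chouinard, \emph{Projectivity and relative projectivity over group rings}, J. Pure Appl. Algebra \textbf{7} (1976), 287--302.

\bibitem[DR73]{DR73} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem[Kat81]{Kat81} N.~M.~Katz, \emph{Serre--Tate local moduli}, Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[KM85]{KM85} N.~M.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. 108, Princeton University Press, 1985.

\bibitem[K\"oc04]{Koc04} B.~K\"ock, \emph{Galois structure of Zariski cohomology for weakly ramified covers of curves}, Amer. J. Math. \textbf{126} (2004), 1085--1107.

\bibitem[Ser79]{Ser79} J.-P.~Serre, \emph{Local fields}, Grad. Texts in Math. 67, Springer, 1979.

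\bibitem[Ull70]{Ull70} S.~Ullom, \emph{Integral normal bases in Galois extensions of local fields}, Nagoya Math. J. \textbf{39} (1970), 141--148.

\end{thebibliography}

\end{document}
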